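\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=22mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}

\title{Optimal dependence on the biclique in the\\ K\H{o}v\'ari--S\'os--Tur\'an theorem for hereditary families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a bipartite graph whose degrees on one side are at most $k$. Hunter, Milojevi\'c, Sudakov and Tomon proved that a $K_{s,s}$-free graph on $n$ vertices with no induced copy of $H$ has $O_H(s^{4|V(H)|+10}n^{2-1/k})$ edges. For every $k\geq 3$, we improve this to $O_{H,\eps}(s^{1/k}n^{2-1/k})$, provided that $n\geq 2^{s^{1+\eps}}$. The new bound is tight in both $s$ and $n$. The condition on $n$ is also nearly optimal: at $n=s^s$, no bound with an exponent of $s$ independent of $H$ can hold. The proof compares the number of cliques with the number of cliques missing one edge inside the common neighbourhoods of $k$-tuples.
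\end{abstract}

\section{Introduction}

The aim of this paper is to determine how the number of edges in a $K_{s,s}$-free graph from a hereditary family depends on $s$. Let $\ex(n,H)$ be the largest number of edges in an $n$-vertex graph with no subgraph isomorphic to $H$. K\H{o}v\'ari, S\'os and Tur\'an \cite{KST} showed that $\ex(n,K_{k,r})=O_r(n^{2-1/k})$ for $k\le r$, and by the norm graphs of Alon, R\'onyai and Szab\'o \cite{ARS} this is tight when $r>(k-1)!$. Call a bipartite graph $H=(A,B;E)$ \emph{$k$-bounded} if all vertices of $B$ have degree at most $k$. F\"uredi \cite{Furedi} and Alon, Krivelevich and Sudakov \cite{AKS} extended the bound $O(n^{2-1/k})$ to every $k$-bounded graph.

In the induced version of the problem, one studies $\ex^*(n,H,s)$, the largest number of edges in an $n$-vertex graph which has neither a $K_{s,s}$ subgraph nor an induced copy of $H$. Here one thinks of $H$ as fixed and of $s$ as large. Improving results of Gir\~ao and Hunter \cite{GH} and of Bourneuf, Buci\'c, Cook and Davies \cite{BBCD}, Hunter, Milojevi\'c, Sudakov and Tomon found the correct exponent of $n$ for the class of $k$-bounded graphs.

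\begin{theorem}[\cite{HMST}]\label{thm:HMST}
Let $H=(A,B;E)$ be a $k$-bounded graph on $h$ vertices and let $C_H=4|A||B|$. Then
\[\ex^*(n,H,s)\leq (C_Hs)^{4h+10}\,n^{2-1/k}.\]
\end{theorem}

In the other direction, they observed that replacing the vertices of a norm graph by cliques gives the lower bound $\Omega(s^{1/k}n^{2-1/k})$ for a suitable complete bipartite graph $H$. Thus the exponent of $s$ was known to lie between $1/k$ and a linear function of $h$. We briefly describe the later work on this problem.

\medskip
\noindent\textbf{Locally sparse graphs.} A graph is \emph{$(c,\tau)$-sparse} if the edge density between any two sets of at least $\tau$ vertices is at most $1-c$. Fox, Nenadov and Pham \cite{FNP} proved that such a graph with no induced copy of a $k$-bounded graph $H$ has $O_{c,H}(\tau^{1/k}n^{2-1/k})$ edges. Ding, Gao, Liu, Luan and Sun \cite{DGLLS} proved an analogue for even cycles. However, a $K_{s,s}$-free graph with no induced $H$ may have almost complete subgraphs on $s^{\Omega(h)}$ vertices, so one cannot take $\tau=O(s)$ with $c$ fixed. By the results of \cite{HMST} one can take $c=1/2$ and $\tau=O_H(s^{8h+20})$. This lowers the exponent of $s$ in Theorem~\ref{thm:HMST} to $O(h/k)$, which still grows with $H$.

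\medskip
\noindent\textbf{Other forbidden graphs.} Loh, Tait, Timmons and Zhou \cite{LTTZ} studied graphs with no induced complete bipartite graph, Axenovich and Zimmermann \cite{AZ} considered bipartite host graphs, and Sheffield \cite{Sheffield} gave bounds in terms of the degeneracy of $H$. Dong, Gao, Li and Liu \cite{DGLL} treated theta graphs and prisms. In their results, too, the upper bound depends on $s$ much more heavily than the lower bound from clique blow-ups.

\subsection{Main results}

We show that for $k\geq 3$ and large $n$, the clique blow-up has the correct order of magnitude.

\begin{theorem}\label{thm:main}
Let $k\geq 3$, let $H$ be a $k$-bounded graph and let $\eps>0$. There is $C=C(H,k,\eps)$ such that for all $s\geq 2$ and all $n\geq 2^{s^{1+\eps}}$,
\[\ex^*(n,H,s)\leq C\,s^{1/k}\,n^{2-1/k}.\]
\end{theorem}

Together with the lower bound, this determines $\ex^*(n,H,s)$ up to a factor independent of both $n$ and $s$ for a large class of graphs. For instance, the following covers every $3$-bounded graph containing $K_{3,3}$.

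\begin{corollary}\label{cor:tight}
Let $k\geq 3$, $r=(k-1)!+1$ and $\eps>0$, and let $H$ be a $k$-bounded graph containing $K_{k,r}$. Then for all $s\geq k+r$ and $n\geq 2^{s^{1+\eps}}$,
\[\ex^*(n,H,s)=\Theta_{H,\eps}\big(s^{1/k}n^{2-1/k}\big).\]
\end{corollary}

The requirement that $n$ is exponentially large in $s$ cannot be avoided. A construction sketched in \cite{HMST} indicates that the exponent of $s$ must grow with $H$ when $n=2^{O(s)}$. We give a complete proof of a version that works at $n=2^{s\log_2 s}$.

\begin{proposition}\label{prop:threshold}
For all integers $k\geq 2$ and $p\geq 1$, there is a $k$-bounded graph $H$ such that $\ex^*(n,H,s)\geq s^pn^{2-1/k}$ whenever $s$ is sufficiently large and $n=s^s$.
\end{proposition}

For $k\geq 3$ and such $H$, the coefficient of $n^{2-1/k}$ therefore drops from an arbitrarily large power of $s$ to $O(s^{1/k})$ at $n=2^{s^{1+o(1)}}$.

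Theorem~\ref{thm:main} is false for $k=1$, since $\ex^*(n,H,s)\geq s^{\Omega(h)}n$ when $H$ is a star and $s$ and $n$ are large \cite{HMST}. We do not settle the case $k=2$ in general. There we prove the following bound, which is optimal if $H$ contains $C_4$ but not $K_{2,3}$.

\begin{proposition}\label{prop:two}
Let $\ell\geq 2$ and let $H$ be a $2$-bounded graph containing no $K_{2,\ell+1}$. There is $C=C(H,\ell)$ such that $\ex^*(n,H,s)\leq Cs^{(\ell-1)/2}n^{3/2}$ for all $s\geq 2$ and $n\geq s^{Cs}$.
\end{proposition}

\section{Graphs with no induced $k$-bounded subgraph}

We prove Theorem~\ref{thm:main} in a stronger form, in which only the smaller side of the forbidden biclique enters the bound.

\begin{theorem}\label{thm:general}
Let $k\geq 3$, let $H$ be a $k$-bounded graph and let $\eps>0$. There is $C=C(H,k,\eps)$ with the following property. If $2\leq s\leq t$ and $G$ is a $K_{s,t}$-free graph on $n\geq 2^{st^{\eps}}$ vertices with no induced copy of $H$, then $e(G)\leq Cs^{1/k}n^{2-1/k}$.
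\end{theorem}

For $a\geq k$, let $H(a,\ell)$ be the bipartite graph with one part $[a]$, whose other part consists of $\ell$ vertices with neighbourhood $I$ for each $k$-element set $I\subseteq[a]$. Every $k$-bounded graph is an induced subgraph of some $H(a,\ell)$. Indeed, give each vertex of $B$ of degree less than $k$ enough new private neighbours to raise its degree to $k$. It then suffices that no $\ell+1$ vertices of $B$ of degree $k$ have the same neighbourhood. We may thus assume that $H=H(a,\ell)$ with $\ell\geq 2$.

Throughout this section, $G$ is a $K_{s,t}$-free graph on an $n$-element vertex set $V$ with no induced copy of $H$. Theorem~\ref{thm:HMST} handles bounded $t$, so we assume that $t$ is sufficiently large in terms of $H$ and $\eps$. Implicit constants depend only on $H$ and $\eps$. We write $z_+=\max\{z,0\}$, and $N(T)$ denotes the set of common neighbours in $G$ of a tuple $T$.

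Write $x\simeq y$ if the vertices $x$ and $y$ are equal or adjacent. An \emph{$m$-clique} is a sequence $(x_1,\dots,x_m)$ with $x_i\simeq x_j$ for all $i,j$. Note that it is ordered and may contain repetitions. An \emph{$m$-near-clique} is a sequence $(x_1,\dots,x_m)$ in which $x_{m-1}\not\simeq x_m$, while $x_i\simeq x_j$ for all other pairs. The numbers of $m$-cliques and $m$-near-cliques in a graph $\Gamma$ are denoted by $c_m(\Gamma)$ and $f_m(\Gamma)$, with $c_0(\Gamma)=1$.

A graph is \emph{tame} if one can delete at most $s$ of its vertices so that no independent set of size $\ell$ remains. A tuple $T\in V^k$ is \emph{tame} if $\Gamma_T=G[N(T)]$ is tame. The proof is about the two sequences
\[c_m=\sum_{T\text{ tame}}c_m(\Gamma_T)\qquad\text{and}\qquad f_m=\sum_{T\text{ tame}}f_m(\Gamma_T),\]
and it has three steps.

\begin{description}
\item[Step 1.] In every large set of vertices, a constant proportion of the $k$-tuples are tame.
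\item[Step 2.] If $c_{j+1}/c_j$ is much larger than $s$, then $f_{j+2}=\Omega(c_{j+1}^2/c_j)$, with a constant independent of $j$. This is where we need $k\geq 3$.
\item[Step 3.] If $m$ is large, then every large tame graph has far fewer $m$-near-cliques than $m$-cliques.
\end{description}

If $G$ has too many edges, then $c_1/c_0$ is much larger than $s$. Steps 2 and 3 then force the ratios $c_{j+1}/c_j$ to grow rapidly with $j$. This is impossible, because these ratios never exceed the largest order of a tame graph $\Gamma_T$.

\subsection{Finding tame tuples}\label{sub:tame}

Everything in this subsection holds for all $k\geq 2$. Since $G$ is $K_{t,t}$-free, Theorem~\ref{thm:HMST} gives
\begin{equation}\label{eq:crude}
2e(G[S])\leq D|S|^{2-1/k}\quad\text{for all }S\subseteq V,\qquad\text{where }D=2(C_Ht)^{4h+10}.
\end{equation}
We fix the parameters
\[\rho=(3Dt)^{-k},\qquad w=\lceil s/\rho\rceil,\qquad L_0=t^2w^{s+1},\qquad L_1=(8L_0)^3,\qquad R=s+(2t)^{\ell-1}.\]
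Note that $D,w\leq t^{O(1)}$, $\;1/\rho\leq L_0\leq L_1\leq t^{O(s)}$ and $R\leq t^\ell$. By the Erd\H{o}s--Szekeres bound \cite{ESz}, every graph on at least $q^{\ell-1}$ vertices contains $K_q$ or an independent set of size $\ell$. As $G$ contains no $K_{2t}$, it follows that
\begin{equation}\label{eq:R}
|N(T)|\leq R\quad\text{for every tame tuple }T.
\end{equation}

We start with a weighted form of \eqref{eq:crude}. The induced Tur\'an bound is used in a similar way to strengthen local sparsity in \cite{DGLLS}. Sums over pairs of vertices always run over ordered pairs.

\begin{lemma}\label{lem:spread}
If $\mu\colon V\to[0,\rho]$ satisfies $\sum_x\mu(x)\leq 1$, then $\sum_{x\simeq y}\mu(x)\mu(y)\leq 1/t$.
\end{lemma}
\begin{proof}
Form a random set $S$ by including each $x$ independently with probability $\mu(x)/\rho$. Then $\bE|S|^2\leq \rho^{-2}+\rho^{-1}\leq 2\rho^{-2}$. By \eqref{eq:crude} and Jensen's inequality, the adjacent pairs contribute
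\[\rho^2\,\bE\big[2e(G[S])\big]\leq \rho^2D\big(\bE|S|^2\big)^{1-1/(2k)}\leq 2D\rho^{1/k}\]
to the sum. The pairs with $x=y$ contribute at most $\rho$. So the total is at most $3D\rho^{1/k}=1/t$.
\end{proof}

For a nonempty set $U\subseteq V$, let $\pi_U(x)=|N(x)\cap U|/|U|$ and $W_U=\{x\in V:\pi_U(x)\geq\rho\}$.

\begin{lemma}\label{lem:popular}
If $|U|\geq L_0$, then $\sum_{x\in W_U}\pi_U(x)<s$, and at most $|U|/t$ vertices of $U$ have $s$ or more neighbours in $W_U$.
\end{lemma}
\begin{proof}
Let $W\subseteq W_U$ with $|W|\leq w$. Since $G$ is $K_{s,t}$-free, at most $tw^s\leq |U|/t$ vertices have $s$ or more neighbours in $W$. Hence
\[\sum_{x\in W}|N(x)\cap U|\leq (s-1)|U|+tw^{s+1}<s|U|.\]
In particular $\rho|W|<s$, so $|W|<w$. Therefore $|W_U|<w$, and we may take $W=W_U$.
\end{proof}

The next lemma is Step 1. It is an induced counterpart of the embedding step in the dependent random choice proof from \cite{AKS}. Put $\eta=1/(2a^k)$.

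\begin{lemma}\label{lem:tame}
If $|U|\geq L_0$, then at least $\eta|U|^k$ tuples in $U^k$ are tame.
\end{lemma}
\begin{proof}
Suppose not. Call $T\in U^k$ \emph{usable} if $N(T)\setminus W_U$ contains an independent set of size $\ell$, and in this case fix such a set $\{y_1(T),\dots,y_\ell(T)\}$. If $T$ is neither usable nor tame, then $|N(T)\cap W_U|>s$, so the first entry of $T$ has more than $s$ neighbours in $W_U$. By Lemma~\ref{lem:popular}, a uniformly random tuple in $U^k$ is thus usable with probability at least $1-\eta-1/t$.

Choose $u_1,\dots,u_a\in U$ uniformly and independently. For a $k$-element set $I\subseteq[a]$, let $T_I=(u_i)_{i\in I}$, listed in increasing order of the indices. With probability at least $1/2-O(1/t)$, all the tuples $T_I$ are usable. In this case the vertices $u_i$ and $y_p(T_I)$ form an induced copy of $H$, unless one of the following events occurs.
\begin{itemize}
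\item[(a)] $u_i\simeq u_j$ for some $i\neq j$.
\item[(b)] $T_I$ is usable and $u_i\simeq y_p(T_I)$, for some $I$, $p$ and $i\notin I$.
\item[(c)] $T_I$ and $T_{I'}$ are usable and $y_p(T_I)\simeq y_{p'}(T_{I'})$, for some $p,p'$ and $I\neq I'$.
\end{itemize}

Fix the indices in each case. Event (a) has probability at most $1/t$ by Lemma~\ref{lem:spread}. Event (b) has probability at most $\rho+1/|U|\leq 2\rho$, because $u_i$ is independent of $T_I$ and $y_p(T_I)\notin W_U$.

For (c), condition on $(u_i)_{i\in I\cap I'}$, which makes $T_I$ and $T_{I'}$ independent. Let $\mu(x)$ be the conditional probability that $T_I$ is usable and $y_p(T_I)=x$, and define $\mu'(x)$ in the same way from $I'$ and $p'$. Fix $i\in I\setminus I'$. The event $y_p(T_I)=x$ requires $x\notin W_U$ and $u_i\in N(x)$, so $\mu(x)\leq\rho$. Likewise $\mu'(x)\leq\rho$. Lemma~\ref{lem:spread}, applied to $(\mu+\mu')/2$, gives $\sum_{x\simeq y}\mu(x)\mu'(y)\leq 4/t$.

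There are $O(1)$ choices of indices. So we find an induced copy of $H$ with probability at least $1/2-O(1/t)>0$, a contradiction.
\end{proof}

\subsection{Finding many near-cliques}

In this subsection $k\geq 3$. For a nonempty set $U\subseteq V$, define
\[\Lambda(U)=\sum_{x\in U}\pi_U(x)^k.\]
This is the expected number of common neighbours in $U$ of a random $k$-tuple from $U$. We show that if it is much larger than $s$, then the tame tuples see many non-adjacent pairs among their common neighbours. The point is that for $k\geq 3$, such a pair typically has a large common neighbourhood itself, so Lemma~\ref{lem:tame} applies there.

\begin{lemma}\label{lem:nonedges}
Let $|U|\geq L_1$. The number of triples $(x,y,T)$ such that $x,y\in U$, $x\not\simeq y$, and $T\in (N(x,y)\cap U)^k$ is tame, is at least
\[\eta\,4^{-k}\,|U|^k\,(\Lambda(U)-2s)_+^2.\]
\end{lemma}
\begin{proof}
We may assume that $\Lambda(U)>2s$. Let $X=U\setminus W_U$ and $\sigma=\sum_{x\in X}\pi_U(x)^k$. By Lemma~\ref{lem:popular}, we have $\sigma\geq\Lambda(U)-s\geq 2$. For $x,y\in X$, put
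\[\phi(x)=\pi_U(x)^{k-1}\leq\rho\qquad\text{and}\qquad \pi(x,y)=|N(x,y)\cap U|/|U|.\]

For $u\in U$, let $F(u)=\sum_{x\in X\cap N(u)}\phi(x)$. The average of $F$ over $U$ is $\sigma$. We claim that
\[\sum_{\substack{x,y\in X\cap N(u)\\ x\not\simeq y}}\phi(x)\phi(y)\geq\frac{F(u)^2-1}{2}.\]
This is trivial if $F(u)<1$. Otherwise it follows from Lemma~\ref{lem:spread}, applied to the restriction of $\phi/F(u)$ to $X\cap N(u)$. Averaging over $u\in U$ and using convexity, we obtain
\begin{equation}\label{eq:cherries}
\sum_{\substack{x,y\in X\\ x\not\simeq y}}\phi(x)\phi(y)\pi(x,y)\geq\frac{\sigma^2-1}{2}\geq\frac{3\sigma^2}{8}.
\end{equation}

By H\"older's inequality, $\sum_{x\in X}\phi(x)\leq |U|^{1/k}\sigma^{1-1/k}\leq |U|^{1/k}\sigma$. Hence the pairs with $|N(x,y)\cap U|<L_0$ contribute at most
\[\frac{L_0}{|U|}\,|U|^{2/k}\sigma^2\leq L_0|U|^{-1/3}\sigma^2\leq\frac{\sigma^2}{8}\]
to \eqref{eq:cherries}. Here we used that $k\geq 3$. Let $\cP$ be the set of the remaining pairs in \eqref{eq:cherries}. Applying H\"older's inequality again,
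\[\frac{\sigma^2}{4}\leq\sum_{(x,y)\in\cP}\phi(x)\phi(y)\pi(x,y)\leq\sigma^{2-2/k}\Big(\sum_{(x,y)\in\cP}\pi(x,y)^k\Big)^{1/k}.\]
So $\sum_{(x,y)\in\cP}|N(x,y)\cap U|^k\geq 4^{-k}\sigma^2|U|^k$. To finish, apply Lemma~\ref{lem:tame} to the set $N(x,y)\cap U$ for each $(x,y)\in\cP$.
\end{proof}

We complete Step 2 by applying this lemma in the common neighbourhood of each clique. Put $\gamma=\eta^24^{-k-1}$.

\begin{proposition}\label{prop:many}
Let $j\geq 1$ with $c_j>0$. If $c_{j+1}\geq 12sc_j/\eta$ and $c_{j+1}\geq 4RL_1^k\,c_j(G)$, then
\[f_{j+2}\geq\gamma\,c_{j+1}^2/c_j.\]
\end{proposition}
\begin{proof}
Call a $j$-clique $Q$ of $G$ \emph{big} if $|N(Q)|\geq L_1$. Observe that $Q$ lies in $\Gamma_T$ if and only if $T\in N(Q)^k$. So Lemma~\ref{lem:tame} gives
\begin{equation}\label{eq:big}
\sum_{Q\text{ big}}|N(Q)|^k\leq c_j/\eta.
\end{equation}

The number $c_{j+1}$ counts the triples $(Q,x,T)$ in which $T$ is tame and $(Q,x)$ is a $(j+1)$-clique of $\Gamma_T$. By \eqref{eq:R}, each $Q$ that is not big appears in at most $RL_1^k$ triples. Such cliques therefore account for at most $c_{j+1}/4$ triples.

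Now let $Q$ be big and write $U=N(Q)$. Since $|U|\geq t$, the clique $Q$ has fewer than $s$ distinct entries. In any triple $(Q,x,T)$, the vertex $x$ is either one of these entries or an element of $U$. Hence $Q$ appears in at most
\[|U|^k\big(s+\Lambda(U)\big)\leq |U|^k\big(3s+(\Lambda(U)-2s)_+\big)\]
triples. By \eqref{eq:big}, the terms $3s|U|^k$ add up to at most $c_{j+1}/4$. Consequently,
\[\sum_{Q\text{ big}}|N(Q)|^k\big(\Lambda(N(Q))-2s\big)_+\geq c_{j+1}/2.\]

If $(x,y,T)$ is counted by Lemma~\ref{lem:nonedges} for $U=N(Q)$, then $(Q,x,y)$ is a $(j+2)$-near-clique of $\Gamma_T$. Thus, by the Cauchy--Schwarz inequality and \eqref{eq:big},
\[f_{j+2}\geq\eta4^{-k}\sum_{Q\text{ big}}|N(Q)|^k\big(\Lambda(N(Q))-2s\big)_+^2\geq\eta4^{-k}\,\frac{(c_{j+1}/2)^2}{c_j/\eta}=\gamma\,\frac{c_{j+1}^2}{c_j}.\qedhere\]
\end{proof}

To verify the second hypothesis of Proposition~\ref{prop:many}, we need to bound the number of cliques in $G$. We do so by passing to neighbourhoods repeatedly, as in \cite{AS,LTTZ}.

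\begin{lemma}\label{lem:cliques}
For every $j\geq 1$, we have $c_j(G)\leq j^{j+1}D^{kj}\,n^{k-k(1-1/k)^j}$.
\end{lemma}
\begin{proof}
Let $z_0=n$ and $z_{i+1}=Dz_i^{1-1/k}$. By induction, $z_i\leq D^kn^{(1-1/k)^i}$. By \eqref{eq:crude}, any set of at most $z_i$ vertices can be ordered so that each vertex has at most $z_{i+1}$ later neighbours in the set. Choose the first vertex of a complete subgraph and continue inside its later neighbours. This shows that $G$ has at most $z_0\cdots z_{i-1}$ copies of $K_i$. For $i\leq j$, this product is at most $D^{kj}n^{k-k(1-1/k)^j}$. Finally, each copy of $K_i$ with $1\le i\leq j$ is the set of entries of at most $j^j$ different $j$-cliques.
\end{proof}

\subsection{Near-cliques in tame graphs}

This subsection carries out Step 3 and does not involve $G$. We begin with the usual supersaturated form of Ramsey's theorem, which goes back to Erd\H{o}s \cite{Erdos}.

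\begin{claim}\label{claim:ramsey}
Let $S$ be a set of vertices in a tame graph and let $q\geq 1$. Then $S$ contains at least $\big((|S|-s)_+/q^\ell\big)^q$ different $q$-cliques. If $|S|\geq 2s$, this is at least $\big(|S|/(2q^\ell)\big)^q$.
\end{claim}
\begin{proof}
Assume that $|S|>s$, and take $S'\subseteq S$ of size at least $|S|-s$ with no independent set of size $\ell$. Sample $q^\ell$ vertices of $S'$ uniformly and independently. By the Erd\H{o}s--Szekeres bound, applied to the relation $\simeq$ on the samples, some $q$ of them form a $q$-clique. There are at most $q^{\ell q}$ choices of $q$ samples. So a random sequence of $q$ vertices of $S'$ is a $q$-clique with probability at least $q^{-\ell q}$.
\end{proof}

\begin{proposition}\label{prop:few}
For every $\delta\in(0,1)$ there is $m_0=m_0(\ell,\delta)\geq 2$, independent of $s$, such that every tame graph $\Gamma$ and every $m\geq m_0$ satisfy
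\[f_m(\Gamma)\leq\delta\,c_m(\Gamma)+(2^ms)^m.\]
\end{proposition}

The idea is as follows. A near-clique consists of a vertex $v$ and a clique with exactly one non-neighbour of $v$. If near-cliques are common, we can modify them to get many $m$-cliques with exactly $i$ non-neighbours of $v$, all in prescribed positions. There are $\binom mi$ ways to prescribe the positions, and in total this produces more pairs of a vertex and an $m$-clique than $\Gamma$ has.

\begin{proof}[Proof of Proposition~\ref{prop:few}]
Let $M=|V(\Gamma)|$, and suppose that the inequality fails for some large $m$. Then $M>2^ms$ and $f_m(\Gamma)>\delta c_m(\Gamma)$. For a sequence $Q$ of vertices of $\Gamma$, let $\Gamma(Q)$ be the set of vertices $v$ of $\Gamma$ with $v\simeq x$ for every entry $x$ of $Q$. To an $m$-near-clique $(x_1,\dots,x_m)$ we associate the numbers
\[n_1=|\Gamma(x_1,\dots,x_{m-2})\setminus\Gamma(x_{m-1})|,\qquad n_q=|\Gamma(x_1,\dots,x_{m-q})|\quad(2\leq q\leq m).\]
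Then $n_1\leq n_2\leq\dots\leq n_m=M$. For every $q\ge 1$, the first $m-q$ entries determine $n_q$, and they extend to at most $n_q^q$ near-cliques.

We first discard the near-cliques for which these numbers grow too quickly. For $1\leq q<m$, let
\[q'=\min\{2q,m\}\qquad\text{and}\qquad\theta_q=\frac{\delta}{4}\big(2(q')^\ell\big)^{-2}.\]
A near-clique is \emph{$q$-bad} if $n_{q'}\geq 2s$ and $n_q<\theta_qn_{q'}$. Fix an $(m-q')$-clique $Q$ with $z=|\Gamma(Q)|\geq 2s$. The number of $q$-bad near-cliques starting with $Q$ is at most
\[z^{q'-q}(\theta_qz)^q\leq\Big(\frac\delta4\Big)^q\Big(\frac{z}{2(q')^\ell}\Big)^{q'},\]
where we used $q'\leq 2q$. By Claim~\ref{claim:ramsey}, applied to $\Gamma(Q)$, this is at most $(\delta/4)^q$ times the number of $m$-cliques starting with $Q$. Summing over $Q$ and $q$, we see that at most $\frac\delta3c_m(\Gamma)$ near-cliques are $q$-bad for some $q$. Call the others \emph{good}. There are at least $\frac\delta2c_m(\Gamma)$ good near-cliques.

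Since $\theta_q\leq 1/2$, a good near-clique satisfies $\max\{n_{q'},s\}\leq\theta_q^{-1}\max\{n_q,s\}$ for all $q<m$. We apply this at $1,2,4,\dots$. Any given $q\in[2,m]$ is reached or passed after $\lceil\log_2q\rceil$ applications, each of which costs a factor of at most $16\delta^{-1}(2q)^{2\ell}$. Hence, for some $b=b(\ell,\delta)$,
\[n_q\leq\beta(q)\max\{n_1,s\}\quad(2\leq q\leq m),\qquad\text{where }\beta(q)=\exp(b\log^2q).\]
As $m$ is large, $\beta(m)<2^{m-1}$. Since $n_m=M>2^ms$, it follows that every good near-clique satisfies
\begin{equation}\label{eq:good}
n_1\geq 2s\qquad\text{and}\qquad n_q\leq\beta(q)\,n_1\quad(2\leq q\leq m).
\end{equation}

Let $i=\lceil\log^2m\rceil$, so that $2\leq i\leq m$. Let $Z$ be the number of pairs $(P,v)$ in which $P$ is an $m$-clique, $v$ is a vertex, and the entries $x$ of $P$ with $x\not\simeq v$ are precisely those in the last $i$ positions. By permuting entries, we get the same count for any other set of $i$ positions. Therefore
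\begin{equation}\label{eq:Zupper}
\binom miZ\leq M\,c_m(\Gamma).
\end{equation}

For a lower bound on $Z$, define the \emph{seed} of a good near-clique to be the pair $(Q,v)$ with $Q=(x_1,\dots,x_{m-i})$ and $v=x_{m-1}$. Fix a seed $(Q,v)$ and let $z=|\Gamma(Q)|$. It is the seed of at most $z^{i-1}$ near-cliques. For any of them, the set $Y=\Gamma(Q)\setminus\Gamma(v)$ has size at least $n_1$, so \eqref{eq:good} gives
\[|Y|\geq\max\{2s,\ z/\beta(i),\ M/\beta(m)\}.\]
By Claim~\ref{claim:ramsey}, the number of $i$-cliques in $Y$ is at least
\[\Big(\frac{|Y|}{2i^\ell}\Big)^i\geq z^{i-1}\cdot\frac{M}{\beta(m)\,(2i^\ell\beta(i))^i}.\]
Appending any of them to $Q$ gives a pair $(P,v)$ counted by $Z$, and this pair determines both the seed and the $i$-clique. Summing over all seeds,
\[Z\geq\frac\delta2\,c_m(\Gamma)\cdot\frac{M}{\beta(m)\,(2i^\ell\beta(i))^i}.\]

Comparing this with \eqref{eq:Zupper}, we get $(m/i)^i\leq 2\delta^{-1}\beta(m)(2i^\ell\beta(i))^i$. We take $i$-th roots and use $\beta(m)^{1/i}\leq e^b$ to conclude that
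\[m\leq 4\delta^{-1}e^b\,i^{\ell+1}\beta(i)=\exp\big(O_{\ell,\delta}((\log\log m)^2)\big).\]
This is false for large $m$.
\end{proof}

\subsection{Completing the proof}

We record one more consequence of Lemma~\ref{lem:tame}, valid for all $k\geq 2$. Suppose that $n\geq L_1$, and let $d$ be the average degree of $G$. The number $c_1$ counts the pairs $(x,T)$ with $T\in N(x)^k$ tame. Applying the lemma to $V$ and to every neighbourhood of size at least $L_0$, we obtain
\begin{equation}\label{eq:start}
\eta n^k\leq c_0\leq n^k\qquad\text{and}\qquad c_1\geq\eta\sum_{x\in V}\big(|N(x)|^k-L_0^k\big)\geq\eta\,(nd^k-n^k).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let
\[K=\max\{16,\,2^{2\ell/\eps}\},\qquad\delta=\frac{\gamma}{2K},\qquad C_0=\frac{12}{\eta\gamma},\]
and take $m_0=m_0(\ell,\delta)$ from Proposition~\ref{prop:few}. Choose $C$ with $\eta C^k\geq C_0(4^{\ell+1}K)^{m_0}$. All these constants depend only on $H$ and $\eps$. Suppose that $e(G)>Cs^{1/k}n^{2-1/k}$. Since $t$ is large, $n\geq 2^{st^\eps}\geq L_1$. So \eqref{eq:start} gives $c_1\geq\eta C^ksn^k$. In particular, all the numbers $c_j$ are positive, as cliques may have repeated entries.

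Write $\lambda_j=c_{j+1}/c_j$. This is the average size of $\Gamma_T(Q)$ over all pairs $(T,Q)$ in which $T$ is tame and $Q$ is a $j$-clique of $\Gamma_T$. Hence $\lambda_j\leq R$ by \eqref{eq:R}. Let $J=\lceil\log_KR\rceil$. We show that
\begin{equation}\label{eq:growth}
\lambda_j\geq C_0K^js\qquad\text{for all }0\leq j\leq J,
\end{equation}
which gives the contradiction $\lambda_J>R$.

First consider $j\leq m_0$. We know that $\lambda_0\geq\eta C^ks$. By Claim~\ref{claim:ramsey} with $q=2$ and convexity, $c_{j+2}\geq 4^{-\ell}(\lambda_j-s)_+^2\,c_j$. So $\lambda_{j+1}\geq 4^{-\ell-1}\lambda_j$ whenever $\lambda_j\geq 2s$. By the choice of $C$, this proves \eqref{eq:growth} for $j\leq m_0$.

Now let $m_0\leq j<J$, and assume that \eqref{eq:growth} holds for all indices up to $j$. We check the hypotheses of Proposition~\ref{prop:many}. The first one holds because $\lambda_j\geq C_0s$. For the second, note that $R\leq t^\ell$ implies $2^J\leq 2t^{\eps/2}$. Hence $k(1-1/k)^j\geq t^{-\eps/2}$ and $n^{k(1-1/k)^j}\geq 2^{st^{\eps/2}}$. Since $j=O(\log t)$ and $t$ is large, Lemma~\ref{lem:cliques} gives
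\[4RL_1^k\,c_j(G)\leq 2^{O(s\log t+\log^2t)}\cdot 2^{-st^{\eps/2}}\,n^k\leq n^k\leq c_1\leq c_{j+1}.\]

So Proposition~\ref{prop:many} applies. Summing Proposition~\ref{prop:few} over the at most $n^k$ tame tuples, we arrive at
\begin{equation}\label{eq:compare}
\gamma\lambda_jc_{j+1}\leq f_{j+2}\leq\delta c_{j+2}+n^k(2^{j+2}s)^{j+2}.
\end{equation}
By the induction hypothesis, and since $K\geq 16$ and $j\geq 2$,
\[\gamma\lambda_jc_{j+1}=\gamma\lambda_j\cdot c_0\lambda_0\cdots\lambda_j\geq\gamma\eta\,n^k(C_0s)^{j+2}K^{j(j+3)/2}\geq 2n^k(2^{j+2}s)^{j+2}.\]
Thus \eqref{eq:compare} yields $\delta c_{j+2}\geq\frac\gamma2\lambda_jc_{j+1}$, that is, $\lambda_{j+1}\geq K\lambda_j$. This proves \eqref{eq:growth}, and hence the theorem.
\end{proof}

Theorem~\ref{thm:main} is the case $t=s$. For $k=2$ we use only Step 1.

\begin{proof}[Proof of Proposition~\ref{prop:two}]
As $H$ contains no $K_{2,\ell+1}$, it is an induced subgraph of $H(a,\ell)$ for some $a$. By Theorem~\ref{thm:HMST}, we may assume that $s$ is large. We use Section~\ref{sub:tame} with $k=2$ and $t=s$, and choose $C$ so that $s^{Cs}\geq L_1$. Then \eqref{eq:R} and \eqref{eq:start} give $\eta(nd^2-n^2)\leq c_1\leq Rn^2$. Hence $d^2\leq(R/\eta+1)n=O(s^{\ell-1}n)$.
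\end{proof}

\section{Lower bounds}

In this section $k\geq 2$ and $r=(k-1)!+1$. By \cite{ARS}, for every $n_0\geq 2$ there is a $K_{k,r}$-free graph $G_0$ with $n_0$ vertices and $\Omega_k(n_0^{2-1/k})$ edges. Both constructions replace each vertex of $G_0$ by a set of $m$ vertices, which we call a \emph{block}. The first is the one from \cite{HMST} (see also \cite{DGLL,FNP}), and we recall it for completeness. It also works for $k=2$, where it shows that Proposition~\ref{prop:two} is tight for $\ell=2$.

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
Only the lower bound remains. Let $m=\lfloor s/(k+r)\rfloor$ and $n_0=\lfloor n/m\rfloor$. Make each block complete, join two blocks completely if they are adjacent in $G_0$, and add isolated vertices to reach $n$ vertices. The resulting graph has $\Omega_k(m^2n_0^{2-1/k})=\Omega_k(s^{1/k}n^{2-1/k})$ edges.

Each side of a $K_{s,s}$ would meet at least $k+r$ blocks, giving a $K_{k,r}$ in $G_0$. Two vertices in one block have the same closed neighbourhood, whereas no two vertices of $K_{k,r}$ do. So an induced $K_{k,r}$ would use distinct blocks, which is also impossible. Since $H$ is bipartite, its copy of $K_{k,r}$ is induced. Thus our graph has no induced copy of $H$.
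\end{proof}

In the second construction we follow the suggestion in \cite{HMST} and place a Ramsey graph on each block. Between the blocks we use sparse random graphs.

\begin{proof}[Proof of Proposition~\ref{prop:threshold}]
Let $q=k(p+11)$, $m=s^q$, $b=4q+2$ and $u=\lceil s/2\rceil$. Consider the random graph on $m$ vertices with edge probability $1-s^{-1/2}$. The expected number of independent sets of size $b$ is at most $m^bs^{-b(b-1)/4}=o(1)$. The expected number of copies of $K_{u,u}$ is at most $m^{2u}\exp(-u^2s^{-1/2})=o(1)$. So for large $s$ there is an $m$-vertex graph $F$ containing neither.

Let $n=s^s$ and $n_0=n/m$. Place a copy of $F$ on each block. Join each pair of vertices from adjacent blocks independently with probability $s^{-10}$, and call the resulting graph $G$. The expected number of edges between blocks is
\[\Omega_k(s^{-10}m^{1/k}n^{2-1/k})=\Omega_k(s^{p+1}n^{2-1/k}).\]
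By Chebyshev's inequality, $e(G)\geq s^pn^{2-1/k}$ with probability $1-o(1)$.

The expected number of copies of $K_{s,s}$ with at least $s^2/4$ edges between different blocks is at most $n^{2s}s^{-10s^2/4}=o(1)$. Suppose that a copy with sides $Y$ and $Y'$ has more than $3s^2/4$ edges inside blocks. Then more than half of the vertices of $Y$ share their block with more than half of $Y'$. Only one block can contain more than half of $Y'$, so this block contains $K_{u,u}$, contrary to the choice of $F$. Hence $G$ is $K_{s,s}$-free with probability $1-o(1)$.

Finally, let $H=H(2bk,\,2b(k+r))$. As $H$ is bipartite, an induced copy of $H$ has fewer than $2b$ vertices in each block. So some $k$ vertices of its part $[2bk]$ lie in distinct blocks. Their common neighbours in $H$ meet at least $k+r$ blocks, at least $r$ of which differ from these $k$ blocks. This gives a $K_{k,r}$ in $G_0$. Therefore $G$ has no induced copy of $H$.
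\end{proof}

\section{Concluding remarks}

We have shown that for every $k\geq 3$, the optimal coefficient of $n^{2-1/k}$ in the induced Tur\'an problem for $k$-bounded graphs has order $s^{1/k}$ once $n$ is large. The main question left open is whether the same holds for $k=2$. The first case not covered by Proposition~\ref{prop:two} is $H=K_{2,3}$, where for large $n$ the coefficient of $n^{3/2}$ lies between $\Omega(s^{1/2})$ and $O(s)$. The only part of our proof that fails for $k=2$ is Lemma~\ref{lem:nonedges}. In a graph with about $n^{3/2}$ edges, the common neighbourhood of a typical pair can have bounded size, and then it need not contain many tame tuples.

It would also be interesting to locate the transition more precisely. In view of Proposition~\ref{prop:threshold}, it is natural to ask whether Theorem~\ref{thm:main} already holds for $n\geq s^{Cs}$, with $C$ depending only on $H$.

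\end{document}
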